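\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Ga{\mathbb{G}_a}
\def\Gm{\mathbb{G}_m}
\def\sD{\mathcal{D}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sH{\mathcal{H}}
\def\sO{\mathcal{O}}
\def\sV{\mathcal{V}}
\def\sW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fv{\mathfrak{v}}
\def\ch{\operatorname{ch}}
\def\bra{\langle}
\def\ket{\rangle}

\title{Classification of projective Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

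\begin{document}

\begin{abstract}
We classify holomorphic Engel structures on closed complex $4$-manifolds that carry a Hodge metric.
Each of them is the Cartan prolongation of a contact threefold or the Lorentz prolongation of a conformal threefold.
This leads to an explicit list and solves a problem of Presas and Sol\'a Conde.

Mori theory and an inequality of Miyaoka type show that any other example would have vanishing Chern numbers.
On such a manifold we construct a framing adapted to the Engel flag, with controlled poles.
The symmetries of this framing contradict the same inequality.
The proof does not assume the abundance conjecture.
\end{abstract}
\maketitle

\section{Introduction}
An Engel structure on a $4$-manifold $M$ is a rank $2$ distribution $\sD$ for which $\sE=[\sD,\sD]$ has rank $3$ and $[\sE,\sE]=TM$.
In the smooth category every parallelizable $4$-manifold has one \cite{vogel,cppp}, so further restrictions on $M$ must come from additional geometry.
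Pia \cite{pia} investigated what a compatible metric can force.
Using a framing adapted to $\sD$, he showed that a Killing field which preserves $\sD$ and is orthogonal to $\sE$ makes a closed $M$ into a principal torus bundle.

We take up the question of metric rigidity in the holomorphic category.
There no symmetry has to be assumed, and the metric need not be related to $\sD$ at all.
The mere existence of a Hodge metric leads to a complete classification.

Two constructions produce holomorphic Engel structures from a complex threefold $Z$.
In both, $M$ is a $\PP^1$-bundle of tangent lines of $Z$, and the plane $\sD$ at a line $l$ is the preimage of $l$.
The \emph{Cartan prolongation} uses the lines tangent to a holomorphic contact structure.
The \emph{Lorentz prolongation} uses the null lines of a holomorphic conformal structure.
Presas and Sol\'a Conde \cite{ps} posed the problem of classifying projective Engel manifolds.
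They characterized these two families under additional positivity and splitting hypotheses.
We show that no hypothesis is needed.

\begin{theorem*}
Every holomorphic Engel structure on a connected complex projective $4$-manifold is a Cartan prolongation or a Lorentz prolongation of a projective threefold.
\end{theorem*}

Projective contact threefolds were classified by Ye \cite{ye}, and projective conformal threefolds by Jahnke and Radloff \cite{jr}.
Hence the result can be made explicit.

\begin{theorem*}
The connected projective Engel manifolds are the following:
\begin{itemize}
\item the Cartan prolongation of $\PP(TS)$, where $S$ is a projective surface;
\item the Cartan prolongation of $\PP^3$, which is the full flag manifold of $Sp(4,\C)$;
\item the Lorentz prolongation of a conformal structure on an \'etale quotient of an abelian threefold;
\item the Lorentz prolongation of a conformal structure on a compact quotient of the $3$-dimensional Lie ball.
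\end{itemize}
\end{theorem*}

In particular every projective Engel manifold is uniruled.
For contact manifolds the corresponding fact follows at once from an integrability theorem of Demailly \cite{demailly}, because the canonical bundle is a power of the conormal bundle; Mori theory then applies \cite{kpsw}.
For Engel manifolds the canonical bundle also involves the characteristic foliation, and that argument breaks down.
Our methods use projectivity, and we do not treat non-projective K\"ahler manifolds.

\subsection{Structure of the Paper}
Section~\ref{SEC_Basic} collects basic facts and recognizes Cartan prolongations.
In Section~\ref{SEC_Rays} we study extremal rays and recognize Lorentz prolongations.
The remaining Engel manifolds satisfy a strong nefness condition, and we call them \emph{exceptional}.
The rest of the paper shows that they do not exist.

In Section~\ref{SEC_Chern} we adapt Miyaoka's proof of $c_1^2\le3c_2$ \cite{miyaoka87}, and deduce that exceptional manifolds have vanishing Chern numbers.
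Section~\ref{SEC_NoFunctions} is independent of Engel geometry.
It gives a substitute, for open varieties, of Wang's theorem on parallelizable K\"ahler manifolds \cite{wang}.

In Section~\ref{SEC_Framings} we construct a framing with poles, which plays the role of the framings in \cite{pia}.
The idea that a shortage of functions forces local symmetries comes from the theory of rigid geometric structures, see \cite{dumitrescu}.
In Section~\ref{SEC_End} these symmetries give the final contradiction.

\section{Some properties of holomorphic Engel structures}\label{SEC_Basic}
Throughout, $(M,\sD)$ is a connected projective Engel manifold with canonical bundle $K$ and flag $\sW\subset\sD\subset\sE\subset TM$.
Here $\sW$ is the characteristic line field, defined by $[\sW,\sE]\subset\sE$.
We write line bundles additively and put
\[
A=\sD/\sW,\qquad Q=TM/\sE,\qquad\xi=\sE/\sW,\qquad k=-\sW,\qquad u=-Q.
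\]
The Lie bracket gives $\sE/\sD=\sW+A$ and $Q=\det\xi=\sW+2A$.
A \emph{weight} is a formal integral combination of $A$ and $Q$, or the corresponding line bundle.
We have
\begin{equation}\label{EQN_Classes}
A=\tfrac12(k-u),\quad \sE/\sD=-\tfrac12(k+u),\quad K=k+2u,\quad 2\ch_2(TM)=\tfrac32(k^2+u^2).
\end{equation}
The Bott connection $\nabla$ along $\sW$ preserves $\xi\subset TM/\sW$.
The line $A\subset\xi$ \emph{rotates}: in a parallel frame it defines a submersion from each leaf to $\PP^1$.

We use the following results repeatedly.
\begin{enumerate}[(F1)]
\item A holomorphic hyperplane field on a projective manifold whose conormal bundle is pseudoeffective is integrable \cite{demailly}.
\item On a smooth projective surface no line subsheaf of $\Omega^1$ is big \cite{bogomolov}. A locally free rank $2$ subsheaf of $\Omega^1$ with pseudoeffective determinant satisfies $c_1^2\le3c_2$ \cite{miyaoka84}.
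\item A nonsingular foliation by curves of a projective manifold, whose tangent bundle has positive degree on some curve, is given by the fibres of a $\PP^1$-bundle over a projective manifold \cite{bm,kst,horing}.
\end{enumerate}

\begin{lemma}\label{LEM_Basic}
The following hold.
\begin{enumerate}[1.]
\item The class $u$ is not pseudoeffective.
\item If $N,H_1,H_2$ are nef and $uNH_1H_2>0$, then $u^2H_1H_2\le0$.
\item We have $u^4=u^2k^2=k^4=0$.
\item If $k$ is nef, then $-A$ is not pseudoeffective, and no nonzero holomorphic $1$-form vanishes on $\sW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is (F1).
For point 2 we may take the $H_i$ ample and apply (F2) on a general complete intersection surface.
The bundles $\xi$ and $Q$ are flat along a foliation of codimension $3$.
By Bott's vanishing theorem \cite{bb}, every polynomial of degree $4$ in $u$ and $c_2(\xi)=(u^2-k^2)/4$ vanishes, which is point 3.
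The first claim of point 4 follows from $u=k-2A$.
A holomorphic $1$-form vanishing on $\sW$ restricts to a section of $-A$, so it vanishes on $\sD$.
It is closed and $\sD$ is bracket-generating, so it is zero.
\end{proof}

The next statement is essentially contained in \cite{ps}.

\begin{proposition}\label{PROP_Cartan}
If $k$ is not nef, then $(M,\sD)$ is a Cartan prolongation.
\end{proposition}
\begin{proof}
By (F3), $\sW$ is tangent to a $\PP^1$-bundle $M\to Z$, and $\xi$ descends to a contact structure on $Z$.
The line $A$ defines a map $M\to\PP(\xi)$ over $Z$.
It is \'etale on each fibre, hence an isomorphism.
\end{proof}

\section{Extremal rays}\label{SEC_Rays}
The following lemma uses formal families of curves, in the spirit of \cite{wahl,bm}.

\begin{lemma}\label{LEM_Fibres}
Suppose that $k$ is nef, and let $\varphi$ be the contraction of a $K$-negative extremal ray.
Then all fibres of $\varphi$ have dimension at most $1$.
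\end{lemma}
\begin{proof}
Let $F$ be an irreducible component of a fibre, and suppose $\dim F\ge2$.
Let $\tilde F$ be its normalization and $F'\to\tilde F$ a functorial resolution.
Since $4A=-K+3k$, the bundles $A$ and $jA+k$, for $j\ge1$, are ample on $\tilde F$.
Kawamata--Viehweg vanishing gives $H^1(F',\sW-jA)=0$.

Let $J_j\to M$ be the bundle of $j$-jets of unparametrized curves tangent to $\sD$ and transverse to $\sW$, with $J_0=M$.
Then $J_j\to J_{j-1}$ is an affine bundle modelled on $\sW-jA$.
Hence $F'\to M$ lifts compatibly to all the $J_j$.
The lifts descend to $\tilde F$ because $J_j\to M$ is affine.
We obtain a formal family of smooth curves $\hat F\to\tilde F$ with a morphism $\hat F\to M$.
The conormal bundle of $\tilde F$ in $\hat F$ is $-A$.

Since $H^0(\tilde F,-jA)=0$ for $j\ge1$, all functions on $\hat F$ are constant.
Thus $\varphi$ contracts $\hat F$, and the formal curves lie in $F$.
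Locally this gives an injection $\sO_F\to\sO_{\tilde F}[[t]]$.
It extends to $\sO_{\tilde F}$ because the target is normal.
The coefficient of $t$ is a vector field on $\tilde F$ whose image in $TM$ is nowhere zero, and it lifts to $F'$.

Hence $F'$ has a nonsingular foliation whose tangent bundle $A$ is nef and big.
By (F3) this foliation is a $\PP^1$-bundle.
The relative tangent bundle has square zero on the ruled surface over any curve in the base.
These surfaces cover $F'$, which contradicts bigness.
\end{proof}

\begin{remark}\label{REM_Ruled}
Let $\varphi:M\to Z$ be a $\PP^1$-bundle with vertical bundle $T_\varphi$, and let $\Sigma$ be the ruled surface over the normalization of a curve in $Z$.
On $\Sigma$ we have $2\ch_2(TM)=T_\varphi^2=0$.
By \eqref{EQN_Classes}, $k^2+u^2=0$ on $\Sigma$.
\end{remark}

\begin{definition}
We call $(M,\sD)$ \emph{exceptional} if both $k$ and $K+k/3$ are nef.
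\end{definition}

\begin{proposition}\label{PROP_Lorentz}
If $k$ is nef, then $(M,\sD)$ is a Lorentz prolongation or it is exceptional.
In the exceptional case either $K+k/5$ is nef, or $M$ is a $\PP^1$-bundle and $K+k/3$ has degree $0$ on its fibres.
\end{proposition}
\begin{proof}
An extremal contraction of a smooth variety with fibres of dimension at most $1$ is a conic bundle, or the blow-up of a smooth centre of codimension $2$ \cite{ando,wisniewski}.
So by Lemma~\ref{LEM_Fibres} each $K$-negative extremal ray is spanned by a rational curve $C$ with $-KC=1$, or by the fibre $C$ of a $\PP^1$-bundle.
Recall that $-K=4A-3k$.

In the first case $kC\equiv1\bmod4$.
If $kC=1$, the graded pieces of $TM|_C$ have degrees $-1,1,0,1$, so $TM|_C$ cannot contain $\sO(2)$.
Hence $kC\ge5$.
In the second case $kC\in\{2,6,10,\dots\}$.
By the cone theorem, it remains to show that a $\PP^1$-bundle $\varphi:M\to Z$ with $kC=2$ is a Lorentz prolongation.
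Here $\sW,A,\sE/\sD,Q$ have degrees $-2,2,0,2$ on the fibres.

Suppose that $T_\varphi\to Q$ is not identically zero.
Its zero divisor $\Pi$ is pulled back from $Z$.
On the ruled surface over a general complete intersection curve we have $2T_\varphi\Pi=Q^2=-k^2\le0$, so $\Pi=0$.
Thus $TM=\sE\oplus T_\varphi$, and $k^2=Q^2=0$ over every curve in $Z$.
As $k-Q$ has degree $0$ on the fibres, it is numerically trivial.
Then the hyperplane field $\sD\oplus T_\varphi$ has numerically trivial normal bundle $\sE/\sD$.
It contains $\sD$, so it is not integrable, contradicting (F1).

Therefore $T_\varphi\subset\sE$, and the degrees force $\sD=T_\varphi\oplus\sW$.
The line $\sW\subset\varphi^*TZ$ maps the fibre over $z$ to $\PP(T_zZ)$ with degree $2$.
This map is an immersion because $\sE$ has rank $3$, so it embeds the fibre as a smooth conic.
These conics form a conformal structure on $Z$, and $(M,\sD)$ is its Lorentz prolongation.
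\end{proof}

\section{Chern classes of exceptional manifolds}\label{SEC_Chern}
In this section and in Sections~\ref{SEC_Framings} and~\ref{SEC_End} we suppose that $(M,\sD)$ is exceptional.
Thus $k$ and $N:=2k+3u$ are nef, and so is
\[
P:=k+u=\tfrac13(k+N).
\]

\subsection{An inequality of Miyaoka type}

\begin{lemma}\label{LEM_Miyaoka}
Let $t>0$ be rational with $K+tk$ nef.
Let $H,H_1,H_2$ be nef, and abbreviate $xyH_1H_2$ to $xy$.
Then
\begin{equation}\label{EQN_Miyaoka}
\tfrac32\,(k^2+u^2)\,(H^2)\le\tfrac13\big((K+tk)H\big)^2+t^2(kH)^2.
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may take $H,H_1,H_2$ ample and rational.
Consider the Harder--Narasimhan filtration of $\Omega^1_M$ with respect to $HH_1H_2$.
Let its graded pieces $\sF_i$ have ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$.
Let $d$ be the sum of the positive terms $r_i\mu_i$, and $-n$ the sum of the others.
Then $d-n=KH$.

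We first claim that $n\le t\,kH$.
Take $\Delta=S/m$, where $S\in|m(tk+\epsilon H)|$ is smooth and $\epsilon>0$ is rational.
Then $K+\Delta$ is ample.
By \cite{cp}, every quotient of the orbifold cotangent bundle of $(M,\Delta)$, on an adapted cover, has nonnegative degree on pull-backs of movable classes.
This bundle contains the pull-back of $\Omega^1_M$, and the determinants differ by $\Delta$.
So every torsion-free quotient of $\Omega^1_M$ has degree at least $-\Delta H$.
Letting $\epsilon\to0$ proves the claim.
It follows that $d\le(K+tk)H$.

Put $e_i=2\ch_2(\sF_i)\,(H^2)$.
By \eqref{EQN_Classes} it suffices to show $\sum e_i\le d^2/3+n^2$.
Bogomolov's inequality \cite{bogomolov,miyaoka87} and the Hodge index theorem give $e_i\le r_i\mu_i^2$.
So the nonpositive slopes contribute at most $n^2$.
Suppose $\mu_1>0$ and write $d=r_1\mu_1+d'$.
The positive slopes contribute at most $e_1+\mu_1d'$, and there are three cases.
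\begin{itemize}
\item If $r_1\ge3$, this is at most $\mu_1d\le d^2/3$.
\item If $r_1=1$, then $\sF_1$ injects into $\Omega^1$ of a general complete intersection surface. By (F2), $e_1\le0$, and $\mu_1d'\le d^2/4$.
\item If $r_1=2$, the same injection exists. Either $c_1(\sF_1)^2\le0$ and $e_1\le0$, or $\det\sF_1$ is big on the surface and (F2) gives $2\ch_2(\sF_1)\le c_1(\sF_1)^2/3$. In both cases $e_1+\mu_1d'\le\frac43\mu_1^2+\mu_1d'\le d^2/3$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{PROP_Vanishing}
All monomials of degree $4$ in $k$ and $u$ vanish.
In particular $P$ is not big and $\chi(\sO_M)=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{LEM_Basic} only $a=u^3k$ and $b=uk^3$ can be nonzero.
We have $3b=k^3N\ge0$ and $24(4b+9a)=N^4\ge0$.
If $a>0$, then $u^2P^2=2a$ and $uP^3=b+3a$ are both positive, contradicting Lemma~\ref{LEM_Basic}.
Hence $-4b/9\le a\le0$.

Apply \eqref{EQN_Miyaoka} with $t=1/3$ and $H=H_1=H_2=3k+4u$, which is nef.
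We get
\[
1728(a+b)(9b+16a)\le\tfrac1{27}(594b+1120a)^2+\tfrac19(108b+64a)^2,
\]
that is,
\[
8019\,b^2-51408\,ab-130048\,a^2\le0.
\]
The left side is concave in $a$.
If $b>0$ it is positive at $a=0$ and at $a=-4b/9$, which is a contradiction.
So $a=b=0$.
The last claim follows from Riemann--Roch.
\end{proof}

\subsection{The numerical dimension is at least two}

\begin{proposition}\label{PROP_Nu}
For every ample class $H_1$ we have $P^2H_1^2>0$.
\end{proposition}
\begin{proof}
Suppose not.
Then $k^2$, $kN$ and $N^2$ vanish against $H_1^2$, so $k$ and $N$ are numerically proportional by the Hodge index theorem.
As $u$ is not pseudoeffective, $k\not\equiv0$.
Thus $k$ has numerical dimension $1$, and every weight is numerically a multiple of $k$.
All this persists on finite \'etale covers.

Suppose that $K$ is nef.
A projective manifold with nef canonical bundle and $c_1^2H_1^2=c_2H_1^2=0$ has a finite \'etale cover which is an abelian variety, or an abelian scheme over a curve of genus at least $2$ \cite{imm}.
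In the first case $k$ is numerically pulled back from an elliptic quotient.
In both cases we get a fibration $f:M\to B$ over a curve of positive genus, with abelian fibres on which $k\equiv0$.

Otherwise $-K$ is nef and nonzero.
By \cite{ch}, a finite \'etale cover is the product of a manifold with trivial canonical bundle and a locally trivial bundle with rationally connected fibre over an abelian variety.
The first factor has $c_2\equiv0$, so it is covered by an abelian variety.
The fibre has $\chi(\sO)=1$ and its Chern classes are multiples of powers of $k$, so it is $\PP^1$.
We may thus suppose that $M$ is a $\PP^1$-bundle over an abelian threefold.

Then $h^0(k)\ge3$ by Lemma~\ref{LEM_Basic}.
By the Hodge index theorem the moving part of $|k|$ defines a fibration over a curve, with fibres numerically proportional to $k$.
A general fibre is finite over the abelian threefold and has numerically trivial canonical bundle, so it is \'etale over it.
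After a further cover the $\PP^1$-bundle has three disjoint sections.
So it is a product, and we let $f:M\to B=\PP^1$ be the projection.

In all cases let $\alpha\in H^0(\Omega^1_M\otimes Q)$ define $\sE$.
On a fibre of $f$ the bundle $Q$ is numerically trivial, so $\alpha$ restricts to a constant form.
Hence $\alpha\wedge d\alpha$ vanishes on the fibres, which means that $\sW$ is tangent to them.
So $df$ induces a nonzero map $A\to f^*TB$.
If $B$ has positive genus, this contradicts point 4 of Lemma~\ref{LEM_Basic}.
In the product case the factor $C=\PP^1$ has $AC\le2$ and $-KC=2$.
Hence $kC\le2$, and $K+k/3$ is not nef.
\end{proof}

The following two statements will provide all the remaining contradictions.

\begin{corollary}\label{COR_Obstructions}
On an exceptional Engel manifold:
\begin{enumerate}[1.]
\item the class $Q$ is not pseudoeffective;
\item no nonsingular foliation of codimension $1$ has normal bundle $A$.
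\end{enumerate}
\end{corollary}
\begin{proof}
We compute against $H_1^2$ with $H_1$ ample.
In each case we show that otherwise $P^2=0$.

1. If $Q$ is pseudoeffective, then $uk\le0$ and $uN\le0$.
From $N^2\ge0$ we get $u^2\ge-\frac49k^2$, and we have $0\le(K+k/3)k\le\frac43k^2$.
Now \eqref{EQN_Miyaoka} with $H=k$ and $t=1/3$ gives $\frac56(k^2)^2\le\frac{19}{27}(k^2)^2$.
So $k^2=0$.
Then $kN=3uk\le0$ and $N^2=2kN+3uN\le0$, so both vanish and $P^2=0$.

2. Bott's vanishing theorem gives $(k-u)^2=0$ in cohomology.
Put $x=uk$ and $y=k^2$, so that $u^2=2x-y$ and $P^2=4x$.
Suppose $x>0$.
Lemma~\ref{LEM_Basic} gives $y\ge2x$.

If $K+k/5$ is nef, then $(3k+5u)^2\ge0$ gives $y\le5x$.
Inequality \eqref{EQN_Miyaoka} with $H=P$ and $t=1/5$ reads $399x^2-282xy+19y^2\ge0$.
This expression is convex in $y$ and negative at $y=2x$ and $y=5x$, a contradiction.

Otherwise $M$ is a $\PP^1$-bundle and $N$ has degree $0$ on the fibres.
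On the ruled surface over any curve we have $N^2=(k-u)^2=0$, and $k^2+u^2=0$ by Remark~\ref{REM_Ruled}.
Hence $kN=0$ there.
It follows that $N\equiv0$, and then $(k-u)^2=0$ gives $P^2=0$.
\end{proof}

\section{Varieties without regular functions}\label{SEC_NoFunctions}
In this section $F$ is a smooth connected quasi-projective variety with $\sO(F)=\C$.
Every connected normal finite cover of $F$ also has only constant regular functions, as one sees by taking symmetric functions.

\begin{lemma}\label{LEM_Flat}
Suppose that whenever two nonzero regular symmetric differentials on $F$ differ by a rational factor, this factor is constant.
Consider an algebraic $\PP^1$-bundle over $F$ which has a section and a flat algebraic connection.
Then its adjoint bundle has a nonzero parallel algebraic section on a finite \'etale cover.
\end{lemma}
\begin{proof}
By a theorem of Loray, Pereira and Touzet \cite{lpt}, which builds on \cite{cs}, one of the following holds up to birational bundle transformations.
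\begin{enumerate}[a.]
\item On a generically finite cover, the connection form is a closed rational $1$-form times a constant matrix.
\item The connection is the pull-back of a meromorphic connection on a projective curve, by a rational map $f:F\dashrightarrow C$.
\item The connection has regular singularities, and it is the pull-back of a tautological local system by a rational map to a polydisc Shimura orbifold $\mathbb{D}^n/\Gamma$.
\end{enumerate}
In case (a) there is a multivalued algebraic parallel section.
It extends over $F$ by parallel transport, and we are done.

In case (b) we may suppose that $f$ is dominant.
Suppose that at some $p\in C$ no finite local base change removes the singularity.
Then no divisor of $F$ maps to $p$.
A function on $C$ whose only pole is $p$ would pull back to a nonconstant regular function.
So every singularity is regular, with local monodromy of finite order $m_p$.
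Moreover $m_p$ divides the multiplicity of each divisor of $F$ over $p$.
Hence pluricanonical forms of the orbifold $(C,(m_p))$ pull back to regular symmetric differentials.
By hypothesis this orbifold is not hyperbolic, so the monodromy is virtually abelian.
A subgroup of finite index then fixes a nonzero adjoint vector.
The resulting parallel section is algebraic because the singularities are regular.

In case (c) we are likewise done if the monodromy is virtually abelian, so suppose that it is not.
Tautological representations are faithful on $\Gamma$ and bounded holomorphic maps extend across divisors.
Thus the map lifts to a holomorphic map from the universal cover of $F$ to $\mathbb{D}^n$.
No coordinate of the lift is constant, since point stabilizers in the disc are abelian.
Take two automorphic forms $g_i(z)(dz_1\cdots dz_n)^m$ whose ratio is nonconstant on the image.
Their pull-backs contradict the hypothesis.
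\end{proof}

\begin{lemma}\label{LEM_Curves}
Let $Y$ be a nowhere vanishing regular vector field on $F$ whose orbits are algebraic.
Then the general orbit is an elliptic curve, or $\Ga$ with $Y=c\,\partial_t$, or $\Gm$ with $Y=c\,t\partial_t$.
\end{lemma}
\begin{proof}
We may make a finite extension of the field of first integrals and normalize $F$ accordingly.
This cover ramifies only along invariant divisors, so $Y$ lifts regularly in codimension $1$.

Suppose that the general orbit is a hyperbolic curve.
The relative log canonical bundle is big on the universal stable pointed curve over the closure of the image of the moduli map, see \cite{keel}.
Take two sections of a power of it with nonconstant ratio, and evaluate them on $Y$.
The resulting functions have no poles along non-invariant divisors, since the punctures lie outside $F$.

An invariant divisor becomes, after base change, a reduced component of a fibre in a model of the family.
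Relative log pluricanonical forms of the stable model are regular along every such component.
So both functions are regular, hence constant, which is a contradiction.

The general orbit is therefore an elliptic curve, $\Ga$ or $\Gm$.
Only the last case needs a further argument.
There the coordinate $t$ is a rational function whose zeros and poles are invariant divisors.
So $Y(t)/t$ is regular, hence constant.
\end{proof}

\begin{proposition}\label{PROP_Parallelizable}
Suppose that $TF$ is trivial, and let $\fv$ be the Lie algebra of regular vector fields.
If $\dim F\le5$, then $\fv$ is nilpotent.
If $1\le\dim F\le3$, then one of the following holds:
\begin{enumerate}[1.]
\item some $Y\in\fv$ has general orbit $\Ga$ or $\Gm$ as in Lemma~\ref{LEM_Curves};
\item $[\fv,\fv]$ has dimension $1$, and its general orbit is an elliptic curve;
\item $F$ is the complement of a subset of codimension at least $2$ in an abelian variety.
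\end{enumerate}
\end{proposition}
\begin{proof}
All regular tensors have constant coefficients in a basis of $\fv$, so Lemma~\ref{LEM_Flat} applies.
A non-nilpotent Lie algebra of dimension at most $5$ maps onto $\mathfrak{sl}_2$ or onto its Borel subalgebra.
The Maurer--Cartan form then gives a flat connection on $F\times\PP^1$.
A parallel algebraic adjoint section on a finite cover is constant, so it centralizes the image of $\fv$.
Hence it is zero, contradicting Lemma~\ref{LEM_Flat}.

The closed regular $1$-forms on $F$ are those which vanish on $[\fv,\fv]$.
There is a generalized Albanese morphism from $F$ to a connected commutative algebraic group $G$, such that these forms are pull-backs of invariant forms \cite{fw}.
We may suppose that the image contains the origin and generates $G$.
Then pull-back of invariant forms is injective, so $F\to G$ is a submersion with kernel $[\fv,\fv]$.

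Let $\dim F\le3$.
If $\fv$ is not abelian, then $[\fv,\fv]$ is a line with algebraic orbits, and Lemma~\ref{LEM_Curves} gives case 1 or 2.
If $\fv$ is abelian, then $F\to G$ is \'etale.
A subgroup $\Ga$ or $\Gm$ of $G$ gives case 1, again by Lemma~\ref{LEM_Curves}.

Otherwise $G$ is an abelian variety.
A smooth compactification of $F$ has Kodaira dimension $0$, so by \cite{kv} it is birational to an \'etale cover of $G$.
Thus $F$ is open in an abelian variety.
Its complement contains no divisor, because a multiple of such a divisor would move.
\end{proof}

\section{Framings with controlled poles}\label{SEC_Framings}

\subsection{Admissible sections}
We return to an exceptional Engel manifold.
For every weight $L$ the classes $cP\pm L$ are nef when $c$ is large.

\begin{definition}
A prime divisor $S\subset M$ is \emph{vertical} if $cP-S$ is pseudoeffective for some $c$.
A possibly multivalued algebraic object is \emph{admissible} if it is regular on a finite \'etale cover of the complement of finitely many vertical divisors.
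This applies to functions, tensors, subbundles and connections.
\end{definition}

We regard all these objects as defined over a fixed algebraic closure of $\C(M)$.
If a nonzero rational section of a weight has vertical poles, then its zeros are vertical too.
Taking norms, we see that a nonzero admissible section of a weight has an admissible inverse and admissible roots.
There are two consequences.
\begin{itemize}
\item The admissible functions form an algebraically closed field $\K$. Its transcendence degree is at most $3$, because $P$ is not big.
\item The weights with a nonzero admissible section form a saturated subgroup $\Lambda\subset\mathbb{Z}^2$.
\end{itemize}
Brackets and exterior derivatives of admissible objects are admissible.
So are the kernels and the eigenlines used below, since they degenerate only along zeros of admissible sections of weights.

Since $\chi(\sO_M)=0$, there is a nonzero holomorphic form of degree $1$ or $3$.
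A $1$-form $\theta$ gives a nonzero section $s=\theta|_\sW$ of $k$.
A $3$-form $\eta$ corresponds to a section $Y_\eta$ of $TM\otimes K$.
This section is not tangent to $\sW$, because $K+\sW=2u$ is not effective.
We let $s$ be its highest nonzero component in the Engel flag.
Its weight is
\[
k+u\ \text{ if }Y_\eta\notin\sE,\qquad
\tfrac12(k+3u)\ \text{ if }Y_\eta\in\sE\setminus\sD,\qquad
\tfrac32(k+u)\ \text{ if }Y_\eta\in\sD.
\]
We fix one such form.
In every case $s$ is a \emph{holomorphic} section of a weight $xk+yu$ with $x>0$ and $y\ge0$.
Notice that
\begin{equation}\label{EQN_Weights}
xk+yu=2xA-(x+y)Q=(3x+y)A-(x+y)(A+Q).
\end{equation}

\subsection{Invariant lines}
A line $\ell\subset\xi$ which is parallel along $\sW$ gives a connection along $\sW$ on $A\cong\xi/\ell$.
Together with the Bott connection on $Q$, it gives one on every weight.

\begin{definition}
We call $(M,\sD)$ \emph{straight} if there is an admissible parallel line $\ell\subset\xi$ for which all admissible sections of all weights are parallel along $\sW$.
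\end{definition}

\begin{remark}\label{REM_Straight}
Straightness holds in the following two situations.
\begin{enumerate}[1.]
\item Suppose $k\notin\Lambda$.
By \eqref{EQN_Weights} we can write $s$ locally as $X^{2x}$ times a parallel section of a power of $Q$, where $X$ is a section of $A$.
Put $\ell=\bra\nabla_WX\ket$, where $W$ spans $\sW$.
The second fundamental form of $\ell$ has weight $2k$, and logarithmic derivatives along $\sW$ have weight $k$.
So they all vanish.
\item Suppose $\Lambda=\mathbb{Z}^2$, and let $W$ be an admissible generator of $\sW$.
Assume that $W(\K)=0$ and that the $\K$-linear operator $\nabla_W$ on admissible sections of $\xi$ is nilpotent.
Then we take for $\ell$ its kernel.
\end{enumerate}
\end{remark}

We need an observation about poles.
Let $\sV\supset A$ be a rank $2$ bundle on $M$, flat along a nonsingular foliation, in which $A$ rotates.
Let $m\subset\sV$ be a single-valued rational parallel line.
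Its saturation maps to $\sV/A$, and we call the zero divisor of this map the \emph{crossing divisor}.
If it is empty, then $m$ extends to a complement of $A$ on all of $M$.
No component of the crossing divisor is invariant, because $A$ rotates.
So if it is nonempty, the leaves meeting it transversally fill an open set.
Along these leaves $A=\bra e_0+ze_1\ket$, where $e_0\in m$ and $e_1$ are parallel and $z$ is a local equation of the crossing.

\begin{lemma}\label{LEM_Straight}
Suppose that $(M,\sD)$ is straight.
Then $\ell=\sG/\sW$ for a nonsingular rank $2$ foliation $\sG\subset\sE$ with $\sG\cap\sD=\sW$.
The bundle $TM/\sG$ contains two distinct admissible lines $m_+$ and $m_-$, parallel along $\sG$, which are exchanged by monodromy.
Moreover $k+u$ has a nonzero single-valued admissible section.
\end{lemma}
\begin{proof}
The line $\ell$ is determined by $s$, so it is single-valued.
At a crossing, a parallel section of $A\cong\xi/\ell$ is $(e_0+ze_1)/z$.
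Then $s$ would have a pole of order $2x$.
So there is no crossing, and the preimage $\sG$ of $\ell$ in $\sE$ is a nonsingular foliation.

If $f\in\K$, then $df$ vanishes on $\sW$ and $df|_A$ is parallel along $\sW$.
Hence $df$ vanishes on $\sG$.

In $TM/\sG$ the line $A$ is parallel along $\sW$ and rotates along $\ell$.
By \eqref{EQN_Weights}, locally $s$ is $X^{3x+y}$ times a parallel section of a power of $\det(TM/\sG)$.
Here $X$ is a section of $A$, unique up to a factor constant along $\sG$.
For a generator $T$ of $\ell$ parallel along $\sW$, write
\[
\nabla_T^2X=p\,\nabla_TX+c\,X.
\]
The coefficient $c$ is a single-valued admissible section of $-2\ell=k+u$.
Let $\tau$ be a leafwise function, constant along $\sW$, with $T\tau=1$.

A single-valued parallel line in $TM/\sG$ without crossings defines a nonsingular foliation with normal bundle $A$.
This is excluded by Corollary~\ref{COR_Obstructions}.

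If $c=0$, then $X=e_1+\tau e_0$ with $e_0,e_1$ parallel.
The line $\bra e_0\ket=\bra\nabla_TX\ket$ is single-valued.
At a crossing $z=1/\tau$, so $X$ would have a pole, and so would $s$.
Thus there is no crossing, and we conclude that $c\ne0$.

Normalize $T$ by $c=1$.
Then $T$ is admissible, and $p\in\K$ is constant along $\sG$.
The roots $\lambda_\pm$ of $\lambda^2=p\lambda+1$ define admissible parallel lines $m_\pm=\bra\nabla_TX-\lambda_\mp X\ket$.
The unordered pair of these lines is single-valued.

If $\lambda_+=\lambda_-$, then $X=e^{\lambda_+\tau}(e_1+\tau e_0)$ with $\lambda_+\ne0$.
At a crossing of the single-valued line $m_+$, the section $s$ would have an essential singularity.
So this case is excluded as well.

Hence $X=e^{\lambda_+\tau}e_++e^{\lambda_-\tau}e_-$, with $e_\pm\in m_\pm$ parallel.
Suppose that both lines are single-valued, so that both have crossings.
At a crossing of $m_\pm$ the order of $X$ is
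\[
o_\pm=\frac{\lambda_\pm}{\lambda_\mp-\lambda_\pm}.
\]
Since $s$ is holomorphic, $o_\pm\in\K$ equals a nonnegative constant on an open set of leaves, hence everywhere.
But $o_++o_-=-1$.
So monodromy exchanges the two lines.
\end{proof}

\subsection{Splitting the Engel distribution}

\begin{proposition}\label{PROP_Splitting}
The line $\sW$ has an admissible complement in $\sD$.
\end{proposition}
\begin{proof}
The kernel of an admissible $1$-form which does not vanish on $\sW$ cuts out a complement.
If $Y_\eta\in\sD$, it spans one.
So we may suppose that $\K$ is constant along $\sW$, that $s$ comes from $\eta$, and that $Y_\eta\notin\sD$.

\emph{The straight case.}
We first choose a single-valued admissible connection $\nabla^0$ on $A$ along $\sD$, which extends the one along $\sW$.
If $Y_\eta\notin\sE$, then brackets with sections of the line $\bra Y_\eta\ket\cong Q$ define a connection on $Q$ along $\sE$, and we require $s$ to be parallel.
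If $Y_\eta\in\sE$, we require $s$ and the section of $k+u$ from Lemma~\ref{LEM_Straight} to be parallel.

The lines $m_\pm$ define foliations $\sH_\pm\supset\sG$ of codimension $1$.
On their domain both have normal bundle $A$, and $\sH_\pm\cap\sD=\sW$.
Let $\nabla^\pm$ be the connection on $A$ which is the Bott connection along $\sH_\pm$ and equals $\nabla^0$ along $\sD$.
Let $\Theta_\pm$ be its curvature.

The $1$-form $\gamma=\nabla^+-\nabla^-$ vanishes on $\sD$.
It does not vanish on $\sG$, because $\lambda_+\ne\lambda_-$.
So $d\gamma=\Theta_+-\Theta_-$ is nonzero on $\sD$.
Monodromy exchanges $\Theta_+$ and $\Theta_-$, hence both are nonzero on $\sD$.
As $\Theta_\pm$ vanishes on $\sH_\pm$, its kernel is a complement of $\sW$ in $\sH_\pm$.
Therefore
\[
(\ker\Theta_+\cap\ker\gamma)\oplus(\ker\Theta_-\cap\ker\gamma)
\]
is a complement of $\sW$ in $\ker\gamma$.
We intersect it with $\sD$.

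\emph{The non-straight case.}
By Remark~\ref{REM_Straight} we have $k\in\Lambda$, so $\Lambda=\mathbb{Z}^2$.
Choose admissible generators $W$ of $\sW$ and $\alpha$ of $u\subset\Omega^1_M$.
The $\K$-linear operator $\nabla_W$ on admissible sections of $\xi^*$ is not nilpotent.
If $c$ is its trace, then $\mathcal L_W\alpha=c\alpha$.
It suffices to find two admissible lines in $\sE$ which are independent modulo $\sW$.

For an admissible section $\beta$ of $\xi^*$, the $3$-form $d(\alpha\wedge\beta)$ vanishes on $\sE$, and
\[
i_Wd(\alpha\wedge\beta)=\alpha\wedge(c+\nabla_W)\beta.
\]
If $(c+\nabla_W)\beta\ne0$, the kernel of this $3$-form is a line in $\sE$ which lifts $\ker(c+\nabla_W)\beta$.
So we are done if $c+\nabla_W$ is invertible.

Otherwise $\nabla_W$ has eigenvalues $-c$ and $2c$, with $c\ne0$.
In particular it is invertible.
For $f\in\K$ we have $\nabla_W(df|_\xi)=0$, so $\K=\C$.

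If $Y_\eta\notin\sE$, extend each $\beta$ to a $1$-form vanishing on $Y_\eta$.
Since $i_W(\alpha\wedge d\beta)=-\alpha\wedge\nabla_W\beta$, the kernels of the forms $\alpha\wedge d\beta$ give the required lines.
These are the Reeb directions $T$ of \cite{pia}.

If $Y_\eta\in\sE$, let $\beta$ have eigenvalue $2c$.
We are done unless $Y_\eta$ and the kernel of $d(\alpha\wedge\beta)$ agree modulo $\sW$.
In that case
\[
\eta=a\,d(\alpha\wedge\beta)+b\,\alpha\wedge d\alpha,\qquad a,b\in\C.
\]
Now $0=i_Wd\eta=2bc\,\alpha\wedge d\alpha$, so $b=0$.
Thus $\eta$ is exact on a finite cover of a Zariski open set.
This is impossible, because a nonzero holomorphic form on a projective manifold has nonzero cohomology class on every nonempty Zariski open set \cite{deligne}.
\end{proof}

\subsection{The framing}
From now on we regard $A\subset\sD$ as an admissible complement of $\sW$.

\begin{proposition}\label{PROP_Framing}
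We have $\Lambda=\mathbb{Z}^2$.
The admissible vector fields form a vector space $\fa$ of dimension $4$ over $\K$, and
\[
\fv=\{Y\in\fa\mid Y(\K)=0\}
\]
is a nilpotent ideal with $1\le\dim_\K\fv\le3$.
\end{proposition}
\begin{proof}
We first exclude that $\Lambda$ has rank $1$ and contains $k+u$.
In this case $\K=\C$, because the components of $df|_\sD$ have weights $k$ and $-A$.
By Remark~\ref{REM_Straight} and Lemma~\ref{LEM_Straight} we have an admissible foliation $\sH=\sH_+$ transverse to $A$.

Along a leaf of $A$, the line $\sW\subset TM/A$ traces a plane curve without inflection points.
Its Laguerre--Forsyth parameter gives an admissible projective structure on the leaves of $A$.
This defines, at each point, a transverse projective connection for $\sH$.
Its derivative along $\sH$ is a section of $\sH^*\otimes(-2A)$.
The graded pieces of this bundle have weights
\[
u,\qquad\tfrac12(3u-k),\qquad 2u-k.
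\]
None of these is in $\Lambda$, so $\sH$ is transversely projective.

A rational factor between two admissible tensors lies in $\K=\C$.
So Lemma~\ref{LEM_Flat} applies, and yields a nonzero admissible transverse projective vector field.
This is a section of $A$, and $A\notin\Lambda$, a contradiction.

In the remaining cases we construct a variety $\tilde U$ with trivial tangent bundle.
If $\Lambda=\mathbb{Z}^2$, choose admissible generators $W$ of $\sW$ and $X$ of $A$.
Then
\begin{equation}\label{EQN_Framing}
W,\qquad X,\qquad[W,X],\qquad[X,[W,X]]
\end{equation}
is a framing of a finite \'etale cover $\tilde U$ of the complement of some vertical divisors.

If $\Lambda$ has rank $1$, fix a nonzero admissible section $\sigma$ of its generator.
Let $\tilde U$ be the $\Gm$-bundle, over such a cover, of frames $(W,X)$ of $\sW\oplus A$ on which $\sigma=1$.
The weight $u$ has a Bott connection along $\sW$, and $\det(TM/A)=-\frac32(k+u)$ has one along $A$.
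Neither weight lies in $\Lambda$.
So requiring $\sigma$ to be parallel defines a connection on this $\Gm$-bundle along $\sD$.
We lift the tautological vectors $W$ and $X$ horizontally.
Then \eqref{EQN_Framing} and the generator $E$ of the $\Gm$-action form a framing of $\tilde U$.

In both cases every regular function on $\tilde U$ lies in $\K$, by the definition of $\Lambda$.
This remains true after passing to further covers of the base and removing further vertical divisors.
Hence the $\K$-span $\fa$ of the framing is closed under brackets and preserves $\K$.
Its subspace $\fv$ annihilating $\K$ is an ideal.

Let $F$ be the geometric generic fibre of $\tilde U$ over the field $\K\cap\C(\tilde U)$.
It is a variety over $\K$, and $\K$ is abstractly isomorphic to $\C$.
It has positive dimension, and $TF$ is trivialized by $\fv$.
Divisors missing the generic fibre are vertical, so $\sO(F)=\K$.
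By Proposition~\ref{PROP_Parallelizable}, $\fv$ is nilpotent.

If $\Lambda$ had rank $1$, then $E\in\fv$, and $[E,X]$ would be a nonzero constant multiple of $X$.
So $X\in\fv$, contradicting nilpotency.
Hence $\Lambda=\mathbb{Z}^2$.

Finally suppose $\dim\fv=4$, so that $\K=\C$ and $\fa$ is nilpotent.
By Remark~\ref{REM_Straight} the structure is straight.
The operator $\nabla_T$ on admissible sections of $TM/\sG$ is induced by the bracket with an element of $\fa$, so it is nilpotent.
But the proof of Lemma~\ref{LEM_Straight} shows that its eigenvalues differ by $\lambda_+-\lambda_-\ne0$.
\end{proof}

\section{Symmetries and the end of the proof}\label{SEC_End}
We keep the notation of Proposition~\ref{PROP_Framing}, and go through the cases of Proposition~\ref{PROP_Parallelizable} for the generic fibre $F$.

\begin{lemma}\label{LEM_NoAffine}
Case 1 of Proposition~\ref{PROP_Parallelizable} does not occur.
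\end{lemma}
\begin{proof}
Suppose it does.
The orbits of $Y$ give a smooth affine threefold $Z$ and a generically finite morphism $\psi:\PP^1\times Z\to M$.
The framing lifts regularly to $\Ga\times Z$ or to $\Gm\times Z$.
There $Y=\partial_t$ or $Y=g(z)\,t\partial_t$ respectively.
Let $C=\PP^1\times\{z\}$ be general.
The Jacobian of $\psi$ shows that $-\psi^*K\cdot C\ge2$.

The operator $\mathrm{ad}_Y$ is $\K$-linear on $\fa$ and maps it into the nilpotent ideal $\fv$.
So $\mathrm{ad}_Y^4W=0$.
In the $\Ga$ case the coefficients of $W$ are therefore polynomials in $t$ of degree at most $3$.
In the $\Gm$ case they are Laurent polynomials, and $W$ must be $\Gm$-invariant.
In both cases $d\psi(W)$ is a nonzero rational section of $\psi^*\sW|_C$ with at most $3$ poles, counted with multiplicity.
So $\psi^*k\cdot C\le3$, and $K+k/3$ is not nef.
\end{proof}

Hence $\fa$ has a nonzero ideal $\fv_0$, equal to $\fv$ or $[\fv,\fv]$, whose general orbits are abelian varieties up to subsets of codimension at least $2$.
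Their translation fields play the role of the transverse Engel vector fields of \cite{pia}.

\begin{lemma}\label{LEM_Effective}
A positive multiple of $Q$ has a nonzero holomorphic section.
\end{lemma}
\begin{proof}
First notice that $P$ has positive degree on every rational curve.
Otherwise all weights have degree $0$ on it.
Then $TM$ is trivial on its normalization, and cannot contain $\sO(2)$.

Consider a general orbit of $\fv_0$, and resolve the rational map from the corresponding abelian variety to $M$.
The framing trivializes $P$ along the orbit.
So the pull-back of $P$ is nef and supported on exceptional divisors, hence it is trivial.
Fibres of the resolution are connected by chains of rational curves, and these are contracted.
So the map is a morphism.
The preimage of the removed vertical divisors has codimension at least $2$, hence it is empty.
Thus the general orbit is compact.

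The local flows of the framing preserve $\fv_0$, so they identify nearby orbits biholomorphically.
Hence there are an abelian variety $G$, a variety $B$ and a dominant generically finite rational map
\[
\psi:G\times B\dashrightarrow M,
\]
which sends general fibres $G\times\{b\}$ onto the images of the orbits.

The ideal $\fv_0$ is not tangent to $\sE$.
Otherwise $[\fv_0,\sE]\subset\sE$, so $\fv_0$ would span $\sW$, whereas $[W,X]\notin\sW$.
So for some translation field $V$ on $G$, the class $h$ of $d\psi(V)$ modulo $\sE$ is a nonzero rational section of $\psi^*Q$.
Its norm is a rational section of a positive multiple of $Q$.
It suffices to show that $h$ has no pole along any divisorial valuation of $\C(G\times B)$.

If the valuation is trivial on $\C(B)$, then $\psi$ is a morphism at its centre and we are done.
Otherwise we choose a smooth model of $B$ on which the valuation restricts to that of a divisor.
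We resolve $\psi$ over the generic point of this divisor.
As $P$ is nef and numerically trivial on the general fibre, it is numerically trivial on the special fibre.
The rational curves in the special fibre are therefore contracted, and $\psi$ is already a morphism there.
So $h$ is regular at the centre of the valuation.
\end{proof}

\begin{proof}[Proof of the theorems in the Introduction]
Lemma~\ref{LEM_Effective} contradicts Corollary~\ref{COR_Obstructions}, so exceptional Engel manifolds do not exist.
Propositions~\ref{PROP_Cartan} and~\ref{PROP_Lorentz} now give the first theorem.

A projective contact threefold is $\PP^3$ or $\PP(TS)$ for a projective surface $S$ \cite{ye}.
A projective threefold with a holomorphic conformal structure is the quadric, an \'etale quotient of an abelian threefold, or a quotient of the Lie ball \cite{jr}.
The Lorentz prolongation of the quadric and the Cartan prolongation of $\PP^3$ are both the flag manifold of $Sp(4,\C)$ with its invariant plane field.
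This proves the second theorem.
\end{proof}

\end{document}
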